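# A short proof that 3-highly twisted links are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarovich, Moriah and Pinsky proved that a link is hyperbolic if it has a connected, prime, twist-reduced diagram with at least two twist regions and at least three crossings in each. We give a short proof. A local Euler characteristic count excludes essential spheres and tori, and a cancellation argument in a free product excludes Seifert fibrations.

## 1. Introduction

Let $D$ be a diagram of a link $L\subset S^3$ on a projection sphere $P$. We use the standard definitions.

- A *twist region* is a maximal chain of bigons placed end to end, or a crossing that meets no bigon. As in [LMP], a twist region is an integer tangle, so its crossings all have the same handedness.
- $D$ is *prime* if every simple closed curve meeting it transversally in two points has no crossings on one side.
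- $D$ is *twist-reduced* if the following holds. Whenever a simple closed curve meets $D$ transversally in four points, forming two pairs each adjacent to a crossing, the crossings on one side of the curve form a (possibly empty) chain within a single twist region.

**Theorem** (Lazarovich–Moriah–Pinsky [LMP, Theorem A]). *Suppose that $D$ is connected, prime and twist-reduced, has at least two twist regions, and has at least three crossings in each twist region. Then $L$ is hyperbolic.*

### Previous work

Menasco [Me] determined which alternating links are hyperbolic. Futer and Purcell [FP] proved the theorem with six crossings in place of three, using Dehn filling of augmented links. Under that hypothesis, Blair, Futer and Tomova [BFT] bounded the genus of essential surfaces from below. Lazarovich, Moriah and Pinsky reached three crossings, first for plats [LMP0] and then in general [LMP]. They also showed that two crossings do not suffice.

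Theirs is the only proof of the full theorem that I know of. It distributes the Euler characteristic of a sphere, disc, torus or annulus among its curves of intersection with the projection surface. Positive contributions are then moved along chains of curves of arbitrary length. In the arXiv version this leaves twelve classes of curves, which are treated by a long nested case analysis.

### What is new

The contribution of this paper is a simpler proof of the same theorem. It has two parts.

1. **Spheres and tori (§3).** We count by twist regions rather than by crossings. A sheet of the surface passing through a twist region has at least six corners that lie in faces other than digons. This gives $\chi\le 0$ at once. If equality holds, either the torus is peripheral or it meets exactly three twist regions, and a parity argument excludes the latter.
2. **Seifert fibrations (§4).** We never analyse discs or annuli with boundary on $L$. Instead we take one explicit spanning surface and record the regions crossed by loops pushed off it. Each twist region contributes at least three letters, and the middle ones cannot cancel. So the surface is incompressible and is not a fibre, which rules out a Seifert fibration.

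Several ingredients are borrowed. Cutting surfaces along the projection sphere is Menasco's method. The position of a surface inside a twist region is the one used in [LMP] and [BFT]; we prove what we need about it. The spanning surface is a state surface in the sense of Ozawa [Oz]. Testing for a fibre by pushing off loops goes back to Stallings [St], and the cancellation argument is Nielsen's [LS, §I.2].

### Results used

Let $M$ be the exterior of $L$. Besides elementary cut-and-paste topology, we use two classical results.

**(T)** (Thurston [Th].) If $M$ is irreducible and every incompressible torus in $M$ is boundary parallel, then $L$ is hyperbolic or $M$ is Seifert fibred.

**(W)** (Waldhausen [Wa]; see [Ha, §1.2].) In a compact, orientable, irreducible Seifert fibred manifold, a connected, two-sided, properly embedded incompressible surface with $\chi<0$ is isotopic to a *horizontal* surface, that is, one transverse to all fibres. Cutting along it gives an $I$-bundle whose $\partial I$-subbundle consists of the two copies of the surface.

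By (T), the theorem follows from Propositions 2 and 7 below.

## 2. Boxes and plates

Enclose each twist region in a ball, called a *box*, that meets $P$ in a disc. Outside the boxes, $L$ consists of arcs in $P$, called *connectors*. They cut the part of $P$ outside the boxes into discs, called *regions*, which we colour like a checkerboard. The sphere $P$ cuts the exterior of the boxes into two balls, $H^+$ above $P$ and $H^-$ below it.

The boundary of a box meets $P$ in its *equator*, which $L$ cuts into four *sides*. The two *long* sides run alongside the chain of bigons, and the two *short* sides run across its ends. The regions along these sides are the *long regions* and *short regions* of the box. The long regions have one colour and the short regions have the other.

**Lemma 1.**

(a) *The four regions of a box are distinct.*

(b) *Different boxes do not have the same pair of long regions.*

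(c) *Different connectors do not lie between the same pair of regions.*

*Proof.* (a) Regions along adjacent sides have different colours. Suppose two opposite sides lie on one region, and join them by an arc in that region. The part of $P$ outside this arc and the box consists of two discs, each with boundary meeting $D$ twice. By primeness neither disc contains a crossing. So $D$ has only one twist region, a contradiction.

(b) Otherwise, draw a simple closed curve through the two regions that crosses each of the two twist regions through one of its bigons. Each side of this curve contains crossings of both twist regions, so $D$ is not twist-reduced.

(c) Otherwise, some simple closed curve crosses just these two connectors, once each. It has a box on each side, contrary to primeness. ∎

Let $\Delta\subset\mathbb C$ be the closed unit disc and let $\alpha=[-\frac12,\frac12]$. Consider a box with $c$ crossings. Untwisting its strands, and reflecting if necessary, identifies it with $\Delta\times[0,1]$ so that:

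- the strands of $L$ are $\{\pm\frac12\}\times[0,1]$;
- the equator consists of the two diameters $[-1,1]\times\{0,1\}$ and the two *helices* $\{(\pm e^{i\pi ct},t):0\le t\le1\}$.

The short sides are $\alpha\times\{0\}$ and $\alpha\times\{1\}$. Each long side contains one helix.

A *plate* is a disc $\lambda\times[0,1]$, where $\lambda$ is a chord $\operatorname{Re}z=s$ of $\Delta$ with $|s|<\frac12$. A *tube* is an annulus $\lambda\times[0,1]$, where $\lambda$ is a small circle centred at $\frac12$ or $-\frac12$.

Let $U,V$ be the short regions at $t=0,1$. Let $A,B$ be the long regions along the helices starting at $1,-1$. Each of the two segments of $\partial\lambda\times[0,1]$ on a plate meets the helices $c$ times in all, alternately. So the boundary of a plate meets the regions in the cyclic order

$$U,\ \underbrace{A,B,A,\dots}_{c},\ V,\ \underbrace{\dots,B,A,B}_{c}. \tag{1}$$

For $c=3$ this reads $U\,A\,B\,A\,V\,B\,A\,B$.

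The equator cuts the boundary of a plate or tube into arcs, called *corners*, which lie alternately above and below $P$. A corner is a *turn* if it joins a short side to a long side, and is *straight* if it joins the two long sides. Thus turns join regions of different colours, and straight corners join regions of the same colour. Two facts can be read off from (1).

**(P1)** Around a plate come two turns, $c-1$ straight corners, two turns, and $c-1$ straight corners. Consecutive turns meet on a short side and lead to different long sides.

**(P2)** The turns $UA$ and $VB$ lie on one side of $P$, and the turns $UB$ and $VA$ lie on the other. These sides are the same for all plates in the box.

Each end of a tube has just two corners, both turns between the same two sides.

## 3. Spheres and tori

**Proposition 2.** *$M$ is irreducible, and every incompressible torus in $M$ is boundary parallel.*

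Suppose not. If $M$ is reducible, let *essential surface* mean a sphere in $S^3\setminus L$ that bounds no ball there. Otherwise, let it mean an incompressible torus that is not boundary parallel.

In either case, suppose a disc in $S^3\setminus L$ meets an essential surface exactly in its boundary. Then surgery along the disc yields two surfaces, at least one of which is essential. Below, "surgery" means passing to such a component. All surfaces are taken in general position.

### 3.1. Positioning the surface

**Lemma 3.** *There is an essential surface $F$ such that:*

(i) *$F$ meets each box in plates and tubes;*

(ii) *$F$ meets each region in arcs, called* edges;

(iii) *no edge has both ends on the same short side, or both ends on the same helix.*

*Proof.* The *weight* of a surface is the total number of points in which it meets the sets $(\partial\Delta\cup\alpha)\times\{0\}$ of all the boxes. Take an essential surface $F$ of least weight.

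Consider the intersection of $F$ with the twice-punctured discs $\Delta\times\{0\}$. Make the following changes, in order.

- Remove circles enclosing no puncture by surgery, innermost first.
- Remove arcs having both punctures on one side by pushing them across $\partial\Delta$, outermost first.
- Remove circles enclosing both punctures by pushing them across $\partial\Delta$, outermost first.

These steps only delete components of the intersection, so they do not increase the weight.

What remains consists of arcs separating the punctures and circles around a single puncture. Each of these meets $\alpha$. An isotopy of $\Delta$ that fixes the punctures and may rotate $\partial\Delta$ straightens them into chords $\operatorname{Re}z=s$ and small round circles. Each now meets $\alpha$ exactly once, so again the weight has not increased. Stretching a thin collar of $\Delta\times\{0\}$ over each box gives (i).

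Surgery on innermost circles in the regions gives (ii). It preserves (i) and does not increase the weight.

Suppose (iii) fails. An outermost offending edge cuts off a disc from its region. This disc has interior disjoint from $F$, and it meets the box in a subarc $\eta$ of the short side or helix. By (i), $\eta$ projects injectively onto an arc $\delta$ of $\alpha\times\{0\}$ or $\partial\Delta\times\{0\}$ joining consecutive points of $F$. Enlarge the disc by the vertical strip between $\eta$ and $\delta$ (nothing is added if $\eta=\delta$).

The result is a disc in $S^3\setminus L$, bounded by $\delta$ and an arc of $F$. It meets $F$ only in that arc, and it meets the sets defining the weight only in $\delta$. Pushing $F$ across it lowers the weight by two, a contradiction. ∎

Fix such an $F$. It meets some box, since otherwise it would lie inside one of the balls $H^\pm$ and could not be essential.

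The components of $F\cap H^+$ and $F\cap H^-$ are the *faces*; we do not assume that they are discs. Each edge lies on two faces, one above $P$ and one below. Each boundary circle of a face alternates between edges and corners. It has at least two corners, because a corner joins distinct regions.

Let $|f|$ be the number of corners of a face $f$. A disc face is a *digon* if $|f|=2$ and a *triangle* if $|f|=3$.

### 3.2. The count

**Lemma 4.** *Both corners of a digon are turns. Two consecutive turns of a plate do not both lie in digons.*

*Proof.* The two corners of a digon join the same pair of regions. By colour, they are both turns or both straight. If both are straight, they lie on plates, and these are in the same box by Lemma 1(b). By Lemma 1(a), each edge of the digon then has both ends on one helix, contrary to Lemma 3(iii).

Now take consecutive turns $UA$ and $UB$ of a plate. They meet at an end of an edge $e$ in $U$. If both lie in digons, the two corners at the other end of $e$ are also turns, from $U$ to $A$ and from $U$ to $B$. Since $A\ne B$, they lie on a plate rather than a tube. By (P1), this end of $e$ is on a short side of a box whose long regions are $A$ and $B$. By Lemma 1(a,b), both ends of $e$ are then on the same short side, contrary to Lemma 3(iii). ∎

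Let $p$ be the number of plates, and let $q$ be the number of corners not in digons. By (P1) and Lemma 4, each plate has at least $2(c-1)+2=2c\ge6$ such corners. Hence $q\ge 6p$.

There are $\frac12\sum_f|f|$ edges, and tubes have Euler characteristic zero. So $\chi(F)=p-\frac12\sum_f|f|+\sum_f\chi(f)$, that is,

$$6\chi(F)=6p-\sum_f\bigl(3|f|-6\chi(f)\bigr).$$

A digon contributes $0$ to the sum. Any other face contributes at least $|f|$, with equality only for a triangle. Therefore

$$0\le 6\chi(F)\le 6p-q\le 0 .$$

So $F$ is a torus and equality holds throughout. This means:

**(E1)** Every face is a digon or a triangle.

**(E2)** Every corner of a tube lies in a digon.

**(E3)** Every plate has $c=3$, and exactly one of any two consecutive turns on it lies in a digon.

### 3.3. The case of equality

**Case 1: $F$ contains a tube.** An end of the tube encircles an endpoint of some connector $k$. By (E2), its two corners lie in digons, and these digons share both their edges. Their other two corners therefore form a closed curve, which must be an end of a tube. This curve encircles an endpoint of $k$ by Lemma 1(c), and it is the other endpoint by Lemma 3(iii).

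So the two edges run parallel to $k$, one on each side. The two digons are discs in the balls $H^\pm$, so together they form a sleeve around $k$, that is, the frontier of a regular neighbourhood of $k$ in $H^+\cup H^-$.

Continuing in this way, the connected surface $F$ consists of tubes and sleeves along one component of $L$. Disjoint sleeves preserve the nesting order of the tubes, so the innermost tubes and sleeves close up by themselves. Hence $F$ bounds a regular neighbourhood of that component. It is boundary parallel, a contradiction.

**Case 2: $F$ contains no tube.** Call an edge *short* if it has an end on a short side. By (E1) and (E3), a short edge lies between a digon and a triangle.

*Every short edge has both ends on short sides.* A triangle has at most one short edge. Otherwise the corner between two of them would be flanked on its plate by two digon corners, hence by two turns, contrary to (P1). The turns of a face correspond to the ends of its edges that lie on short sides, and by colour their number is even. Applying this to the triangle along a short edge proves the claim. It follows that each digon has exactly one short edge.

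*$F$ meets exactly three boxes.* Erase the short edges, thereby merging each digon with a triangle. Now $F$ minus the plates is divided into three-sided *tiles*. At each of its three vertices, a tile passes along a plate from one long side to the other, by a straight corner or by two turns.

The edges of a tile therefore lie in three distinct regions. Its vertices lie in three distinct boxes, whose pairs of long regions are the three pairs among these regions. Any two of the boxes determine the three regions, and hence the third box by Lemma 1(b). So tiles that share an edge use the same three boxes. Since $F$ is connected, all tiles use the same three boxes $X,Y,Z$.

*The contradiction.* Each tile has one vertex in each of $X,Y,Z$, and each plate carries six tile vertices. So the three boxes contain the same number $n>0$ of plates.

Draw a simple closed curve in $P$ through the three long regions, crossing each of $X,Y,Z$ from one long side to the other. It separates the two short sides of each of these boxes. It misses the short edges, which lie in regions of the other colour.

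Look at one side of this curve. There, each of the three boxes has $n$ ends of short edges, and by Lemma 3(iii) no short edge joins a box to itself. Hence each pair of boxes is joined there by exactly $n/2>0$ short edges. Choose one for each pair, and let $d_{XY},d_{YZ},d_{ZX}$ be the digons along them.

The digons $d_{XY}$ and $d_{ZX}$ have turns starting on the same short side of $X$. The first leads to the long region that $X$ shares with $Y$, and the second to the one it shares with $Z$. By (P2), these two digons lie on opposite sides of $P$. The same argument applies at $Y$ and at $Z$. But three digons cannot lie pairwise on opposite sides of $P$.

This proves Proposition 2. ∎

## 4. The exterior is not Seifert fibred

The connectors and the short sides form disjoint circles on $\partial H^-$. Cap these circles with disjoint properly embedded discs in $H^-$, called *state discs*, and add the band $\alpha\times[0,1]$ in each box. This gives a surface $S$ with $\partial S=L$. It is connected because $D$ is.

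**Lemma 5.** $\chi(S)<0$.

*Proof.* Let $s$ be a short side, along the region $U$, of a box with long regions $A$ and $B$. One connector leaving $s$ lies between $U$ and $A$, and the other lies between $U$ and $B$. So these connectors are distinct, and $U$ is the only region they share.

Suppose their far ends were joined by a short side $s'$. Then $s'$ would also lie along $U$ and belong to a box with long regions $A$ and $B$. Lemma 1 would give $s'=s$, which is absurd.

So each circle contains at least three short sides. If there are $m$ boxes, there are at most $2m/3$ state discs, and $\chi(S)\le 2m/3-m<0$. ∎

Let $\widetilde S$ be the double cover of the interior of $S$ whose points are the points of $S$ together with a choice of side. Pushing off towards the chosen side defines a map $\widetilde S\to S^3\setminus S$.

**Lemma 6.** *This map is $\pi_1$-injective on each component of $\widetilde S$. On at least one component it is not $\pi_1$-surjective.*

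*Proof.* Let $Q$ be the free product of groups of order two, with one generator for each region. A word in these generators is reduced if no two adjacent letters are equal.

Each band is convex and contains the centre of its box $\Delta\times[0,1]$. So radial projection deformation retracts $S^3\setminus S$ onto $(H^+\cup H^-)\setminus S$. In this space the regions are disjoint, properly embedded, two-sided surfaces. Listing the regions that a loop crosses therefore defines a homomorphism $\pi_1(S^3\setminus S)\to Q$.

Choose any base point of $\widetilde S$ lying over a state disc.

**Claim.** *Every nontrivial loop in $\widetilde S$ at this base point gives an element of $Q$ of reduced length at least three.*

The loop projects to a nontrivial loop in $S$. After a homotopy, this runs alternately through state discs and along band cores $\{0\}\times[0,1]$. It makes at least one passage along a band, and no passage is followed immediately by its reverse.

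Beside a state disc, the push-off stays in $H^-$ and crosses no region. During a passage it follows half the boundary of the plate $\operatorname{Re}z=0$, from one short side to the other. At each end of this half is a turn. If the turn is above $P$, the push-off also crosses the short region there, in order to reach the state disc. If the turn is below $P$, it does not.

By (1), each passage therefore contributes a *block* of the form

$$[U]\ \underbrace{A\,B\,A\cdots}_{c}\ [V],$$

up to exchanging $A$ with $B$ and $U$ with $V$. A bracketed letter is present exactly when the turn at that end is above $P$. Call the $c$ unbracketed letters *long*. Each block is reduced, by Lemma 1(a).

We show that *where two consecutive blocks meet, at most one long letter of each cancels*. Read both blocks away from their junction, as

$$[U]\,A\,B\cdots\qquad\text{and}\qquad[U']\,A'\,B'\cdots .$$

The letters that cancel form the longest common initial segment of these two words.

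- Suppose exactly one of $U,U'$ is present. Then one word begins with two letters of different colours, and the other with two letters of the same colour. So the common segment has length at most one.
- Suppose both or neither are present, so that the two turns at the junction lie on the same side of $P$. If two long letters cancelled, we would have $A=A'$ and $B=B'$. By Lemma 1(b), the two passages would be in the same box. The two turns would start on different short sides, since the second passage is not the reverse of the first. But then (P2) gives $A\ne A'$, a contradiction.

Since $c\ge3$, every block has a long letter other than its first and last, and no such letter cancels. So the cancellations at different junctions do not interact, and what remains after them is reduced. If there is only one block, nothing cancels. Otherwise, the first and last blocks each keep at least two long letters. This proves the claim, and with it injectivity.

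For the second assertion, put the base point next to a short side of a box, on the side of the state disc that faces the lower half of the box's boundary. A loop from there around the waist of the box crosses only the two long regions, once each. It gives an element $AB$ of length two. By the claim, this loop is not in the image. ∎

**Proposition 7.** *$M$ is not Seifert fibred.*

*Proof.* Suppose it is. It is irreducible by Proposition 2, so (W) applies. Regard $S$ as properly embedded in $M$. Let $N$ be a regular neighbourhood of $S$ in $M$, and let $M'$ be the closure of $M\setminus N$. Then $M'$ is a deformation retract of $S^3\setminus S$, and we may identify $N\cap M'$ with $\widetilde S$. Also, $M'$ is connected, because a meridian of $L$ meets the connected surface $S$ once.

Suppose $S$ is two-sided. It is incompressible by Lemma 6. By Lemma 5 and (W), $M'$ is an $I$-bundle whose $\partial I$-subbundle $\widetilde S$ has two components. So $M'$ is a product, and both components of $\widetilde S$ are $\pi_1$-surjective. This contradicts Lemma 6.

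Suppose $S$ is one-sided. Then $\widetilde S$ is connected, two-sided and separating, and $\chi(\widetilde S)=2\chi(S)<0$. It is $\pi_1$-injective in $M'$ by Lemma 6, and in $N$ because it covers $S$. So it is incompressible, and by (W) we may take it to be horizontal.

The fibres of $M$ can be oriented coherently, since otherwise $M\subset S^3$ would contain a Klein bottle made of fibres. Oriented fibres cross a connected two-sided horizontal surface always in the same direction. The fibres are closed curves, so $\widetilde S$ cannot separate, a contradiction. ∎

Propositions 2 and 7, together with (T), prove the theorem. ∎
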